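\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\E}{\mathrm E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bt}{\bar\theta}
\begin{document}

\title{Universal Correction to One-Parameter Scaling of the Conductance Distribution in Disordered Wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductance distribution $P(G)$ of a wire with isotropic channel mixing is studied at lengths comparable to the localization length, in the three symmetry classes $\beta=1,2,4$. The wire may contain weak disorder, point scatterers of any strength and steps in its width. At a given $\langle G\rangle$, the leading deviation from the thick-wire law is proved to have a universal shape, generated by an explicit fourth-order operator. The sample enters only through the amplitude. For a uniform weakly disordered wire with $N$ channels the amplitude is $4/(3\beta^3N^3)$, the expansion holds in total variation, and the exponent $3$ cannot be improved. The limiting density is infinitely differentiable.
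\end{abstract}
\maketitle

In a diffusive wire the conductance fluctuates from sample to sample by about $e^2/h$, whatever the size of the wire \cite{UCF,Bee}. These fluctuations become comparable to the mean when the length $L$ reaches the localization length, and one then needs the whole distribution $P(G)$. Scaling theory asserts that a single number, such as $\langle G\rangle$, fixes this distribution. The assertion refers to the limit of many channels, and leaves open how quickly that limit is approached and what remains of the individual wire.

Garc\'{\i}a-Mart\'{\i}n and S\'aenz \cite{GMS} found numerically that the distributions of rough wires with only $N=3$, $5$ and $9$ channels collapse in the crossover when compared at equal $\langle G\rangle$. They described the common curve by a two-channel ansatz with a cusp at $G=1$. Most analytical work starts from the Dorokhov-Mello-Pereyra-Kumar (DMPK) equation \cite{DMPK}, which is the limit of many weak isotropic scatterers at fixed $N$ \cite{MS}. For $N\to\infty$ it is equivalent to the nonlinear $\sigma$ model \cite{BF}, in which the first two moments of $G$ are known \cite{MMZ,BF}. The full distribution has been studied by Monte Carlo methods \cite{Froufe} and by saddle-point approximations, which give a one-sided log-normal law \cite{MW} and a jump of $P'(G)$ near $G=1$ \cite{MWGG}. For $\beta=2$ the DMPK equation is exactly solvable \cite{BR,Frahm}, and Wang and Wolfs \cite{WW} have recently obtained the limiting eigenvalue correlations in the crossover. None of these works gives the finite-$N$ correction to $P(G)$, or a rate of convergence for it.

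Here we derive that correction for all three classes. At equal $\langle G\rangle$ the terms of order $1/N$ and $1/N^2$ are absent from the DMPK distribution, and the term of order $1/N^3$ has a universal shape. The same shape appears when strong scatterers and changes of width are added. The proof builds the wire from scatterers that reflect a single channel, and replaces them one at a time by stretches of weak disorder, as in the Lindeberg-Trotter proof of the central limit theorem \cite{Trotter}.

We describe a sample by its transmission eigenvalues $1\ge T_1\ge T_2\ge\dots\ge0$, counting Kramers pairs once, and write
\[
p_k=\sum_iT_i^k,\quad G=p_1,\quad \sigma_k=p_k-p_{k+1},\quad \sigma=\sigma_2,\quad
\theta=\beta/2,\quad\bt=1-\theta,\quad b=\theta G^2+\bt p_2\ge G^2/2 .
\]
The wire starts from an ideal lead, where all $T_i=1$. Independent elements of three kinds are attached in any order, with isotropic mixing of the channels between them.

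The first kind is a weakly disordered section with $M$ channels, length $L$ and mean free path $\ell$. It acts on observables as $e^{t\cL}$, where $t=2L/[(\beta M+2-\beta)\ell]$ and
\begin{equation}
\cL=\sum_i\left[T_i^2(1-T_i)\partial_i^2-T_i^2\partial_i\right]+\beta\sum_{i\ne j}\frac{T_iT_j(1-T_i)}{T_i-T_j}\,\partial_i
\label{L}
\end{equation}
is the DMPK generator. Define $\Gamma$ by $\cL(FF')=F\cL F'+F'\cL F+2\Gamma(F,F')$. Then $\Gamma(p_k,p_l)=kl\,\sigma_{k+l}$ and
\begin{equation}
\cL p_k=\bt\left[k(k-1)p_k-k^2p_{k+1}\right]+\theta k\Big[\sum_{l=1}^{k-1}p_lp_{k-l}-\sum_{l=1}^{k}p_lp_{k+1-l}\Big].
\label{Lp}
\end{equation}
In particular $\cL f(G)=\sigma f''-bf'$.

The second kind is a point scatterer in an $M$-channel guide. It reflects one random channel with probability $R\in(0,1]$, and its reflection matrix is $\rho=\sqrt R\,Z$ with $Z=Z_0/(\tr Z_0Z_0^\dagger)^{1/2}$. Here
\[
Z_0=uu^T/2\quad(\beta=1),\qquad Z_0=uv^\dagger\quad(\beta=2),\qquad Z_0=WJW^T(1_M\otimes J)^{-1}\quad(\beta=4).
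\]
The vectors $u,v\in\mathbb C^M$ and the $2M\times2$ matrix $W$ have independent standard complex Gaussian entries, and $J=i\sigma_y$. For $\beta=4$, $\tr$ means half the trace. We denote the average over such a scatterer by $D_{M,R}$. The case $R=1$ closes a channel and serves as a narrowing from $M$ to $M-1$ channels. The third kind is a widening, which only adds an eigenvalue $T=0$.

Two properties of these elements will be used throughout. They underlie the treatment of a constriction by Beenakker and Melsen \cite{BM}. First, $e^{t\cL}$ does not depend on $M$: a closed channel stays closed, and Eq.~(\ref{L}) with $T_M=0$ is the generator for $M-1$ channels. Second, $D_{M,R}$ commutes with $e^{t\cL}$ on configurations of at most $M$ channels. Indeed, isotropic distributions of transfer matrices commute under convolution, because a transfer matrix and its inverse have the same $T_i$. The cases $R=1$ and $T_i=0$ follow by continuity.

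To each scatterer we assign a length and a weight,
\begin{equation}
a_{M,R}=\theta\left[\frac R{m_1}+\frac{R^2x}{m_2}+\frac{R^2+2R^3}{x^4}\right],\qquad
\kappa_{M,R}=\frac{4R^2}{\beta^3M^4},
\label{ak}
\end{equation}
where $x=\theta M$ and $m_n=(x)_n(x+\bt)_n$ in terms of rising factorials. Note that $a_{M,R}\asymp R/M^2$. An ideal lead with $N_0$ channels is obtained from any wider ideal lead by narrowings, so we count the narrowings with $M=N_0+1,N_0+2,\dots$ as part of the wire. The length $t$ of the wire is the sum of all the $a_{M,R}$ and of the total length $t_w$ of its weak disorder. Its weight $\kappa$ is the sum of all the $\kappa_{M,R}$. If $N$ is the smallest number of channels anywhere in the wire, then
\begin{equation}
cN^{-3}\le\kappa\le Ct\,N^{-2}.
\label{krange}
\end{equation}

Our observables are smooth functions $F=\varphi(p_1,\dots,p_r)$. We write $\|F\|_k$ for the least constant that bounds all derivatives of $\varphi$ up to order $k$ when multiplied by $(1+|p|)^d$. The integers $r$ and $d$ are arbitrary but fixed, and the constants $c,C$ may depend on them. The results are the following. They hold for large $N$, uniformly in the wire and in $g$ within any compact subset of $(0,\infty)$.

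(A) There are probability laws $\mu_t$ for $(p_1,p_2,\dots)$, $t>0$, whose mean conductance decreases strictly from $\infty$ to $0$. Let $\mu$ be the one with mean $g$. There is a fourth-order operator $\cH$, depending only on $\beta$, such that every wire with $\langle G\rangle=g$ satisfies
\begin{equation}
\langle F\rangle=\mu(F)+\kappa\left[\mu(\cH F)-\frac{\mu(\cH G)}{\mu(\cL G)}\,\mu(\cL F)\right]+O\!\left(\frac{\kappa\|F\|_{10}}N\right).
\label{A}
\end{equation}
On functions of the conductance, $\cH f(G)=\sum_{j=1}^4h_jf^{(j)}(G)$ with
\begin{align}
h_4={}&\sigma_4-\sigma_5,\qquad h_3=4\theta(\sigma_1\sigma_2-G\sigma_3)+4\bt(\sigma_3-2\sigma_4),\nonumber\\
h_2/2={}&\theta^2(3G^2p_2-2G^3)+\theta\bt(G^2-9Gp_2+7Gp_3+3p_2^2)\nonumber\\
&+(\theta+\bt^2)p_2-(5\theta+7\bt^2)p_3+(4\theta+7\bt^2)p_4,\nonumber\\
h_1/2={}&\theta^2\bt G^3+\theta(2\theta+3\bt^2)Gp_2-\theta(\theta+\bt^2)G^2+\bt(3\theta+2\bt^2)p_3-\bt(2\theta+\bt^2)p_2 .
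\label{h}
\end{align}

(B) Under $\mu$ the conductance has a density $P_g$. Both $P_g$ and
\begin{equation}
\Phi_g(G)=\sum_{j=1}^4(-\partial_G)^j\big[P_g(G)\,\mu(h_j|G)\big]-\mu(h_1)\,\partial_gP_g(G)
\label{Phi}
\end{equation}
are infinitely differentiable on the real line and rapidly decreasing. If $t_w$ is bounded away from zero, then for every $\epsilon>0$, in the total variation norm,
\begin{equation}
\big\|P-P_g-\kappa\Phi_g\big\|\le C_\epsilon\,\kappa N^{-1+\epsilon}.
\label{B}
\end{equation}

(C) For all $g$ below some $g_*(\beta)>0$, the function $\Phi_g$ is not identically zero.

For the uniform $N$-channel DMPK wire only the lead contributes to $\kappa$. Since $a_{M,1}=1/(x-\theta)-1/x+O(M^{-5})$, the lead adds $2/(\beta N)+O(N^{-4})$ to the length. This is the contact resistance, and it disappears when wires are compared at equal mean. Equation (\ref{B}) becomes
\begin{equation}
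P(G)=P_g(G)+\frac4{3\beta^3N^3}\,\Phi_g(G)+O(N^{-4+\epsilon}),\qquad g=\langle G\rangle .
\label{uniform}
\end{equation}
For $\beta=2$ this power can be guessed by expanding the gamma functions in the exact kernels of Refs.~\cite{Frahm,WW}. Our argument uses no exact solution. A uniform guide filled with scatterers of fixed strength $R$ has instead $\kappa\simeq2Rt/(\beta N)^2$, with the same $\Phi_g$ in Eq.~(\ref{A}).

To see where $\cH$ comes from, consider what one scatterer does to the eigenchannels. Put $r=\sqrt{1-T}$ and $\varepsilon=\sqrt R$. Summing the multiple reflections shows that the new $T_i$ are the eigenvalues of
\[
T'=\sqrt T(1-\rho r)^{-1}(1-\rho\rho^\dagger)(1-r\rho^\dagger)^{-1}\sqrt T .
\]
In all three classes $ZrZ=\alpha Z$ with $\alpha=\tr rZ$, and $|\alpha|<1$ almost surely. Hence $(1-\rho r)^{-1}=1+\delta Zr$, and
\begin{equation}
T'=T+\sqrt T\left(\delta Zr+\bar\delta rZ^\dagger-|\delta|^2ZTZ^\dagger\right)\sqrt T,\qquad \delta=\frac\varepsilon{1-\varepsilon\alpha}.
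\label{step}
\end{equation}
The change of the conductance is
\begin{equation}
\Delta G=\delta z+\bar\delta\bar z-|\delta|^2q,\qquad z=\tr TZr,\quad q=\tr TZTZ^\dagger .
\label{dG}
\end{equation}
It obeys $|\Delta G|\le2$, because $T'-T$ has rank at most two, counting Kramers pairs once.

The norm of $Z_0$ is independent of $Z$, and $\E(\tr Z_0Z_0^\dagger)^n=m_n$. A polynomial of degree $n$ in both $Z$ and $Z^\dagger$ can therefore be averaged by substituting $Z_0$ for $Z$ and dividing by $m_n$. We write $\E_0$ for this Gaussian average. With $\nu=\tr T(ZZ^\dagger+Z^\dagger Z)\le2$, one obtains
\begin{equation}
\E|\alpha|^{2n}\le C_nM^{-n},\qquad \E\nu^n\le C_n(G/M)^n .
\label{small}
\end{equation}
In particular the event $|\varepsilon\alpha|>1/2$ has probability $O(R^5M^{-5})$.

Now expand $F(T')=\sum\delta^j\bar\delta^kF_{jk}$, treating $\delta$ as a free variable in Eq.~(\ref{step}). The coefficient $F_{jk}$ has degree $j$ in $Z$ and $k$ in $Z^\dagger$. The terms of Eq.~(\ref{step}) that are linear and quadratic in $\delta$ have trace norms $O(\nu)$ and $O(\nu^2)$. So, for $|\delta|\le2$, the derivatives of order $n$ in $\delta,\bar\delta$ are at most $C\|F\|_n(1+G)^d\nu^n$. We keep $j+k\le4$, and expand $\delta^j\bar\delta^k$ through degree seven in $\varepsilon\alpha$ and $\varepsilon\bar\alpha$. Where $|\varepsilon\alpha|\le1/2$ the error is at most
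\[
C\|F\|_5(1+G)^d\left(\varepsilon^5\nu^5+\varepsilon^9|\alpha|^8\nu\right),
\]
and elsewhere it is at most $C\|F\|_5(1+G)^d$. By Eq.~(\ref{small}) its mean is $O(R^2M^{-5})$. In this and the next two paragraphs the symbol $O$ includes a factor $\|F\|_6(1+G)^C$.

The phase of $Z$ is uniform, so a term $\alpha^l\bar\alpha^{l'}F_{jk}$ survives only if $j+l=k+l'=:n$. Apart from $F$ itself, this forces $j,k\ge1$. Each $F_{jk}$ is a polynomial in quadratic forms of the Gaussian variables, and each form carries a positive power of $T$. The channels are independent under $\E_0$, so a joint cumulant of these forms and of $\alpha,\bar\alpha$ is a single sum over channels. It is even in $r$, again by phase invariance. If it involves a form from $F_{jk}$, it is a polynomial in the $p_k$ that does not contain $M$. Otherwise it involves equally many $\alpha$ and $\bar\alpha$, and is proportional to some $\tr(1-T)^s$, which is $M$ plus such a polynomial. Thus $\E_0[\alpha^l\bar\alpha^{l'}F_{jk}]$ has degree at most $\min(l,l')$ in $M$. After division by $m_n$, the term contributes
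\[
O\big(R^nM^{-n-\max(j,k)}\big).
\]
This is negligible except for $j=k=1$ with $n\le3$, and for $\max(j,k)=n=2$.

The term $n=1$ is the lowest-order effect of an isotropic scatterer. It is therefore proportional to the Laplacian on the space of transfer matrices, whose radial part is $\cL$ \cite{Huff}. Taking $F=G$ and using $\E_0q=\theta b$ fixes $\E_0F_{11}=\theta\cL F$. Since $\E_0|\alpha|^2=x-\theta G$, the terms $n=2$ and $n=3$ give
\begin{align}
\E_0\big[|\alpha|^2F_{11}+\bar\alpha F_{21}+\alpha F_{12}+F_{22}\big]&=\theta x\,\cL F+\cK F,\label{K}\\
\E_0\big[|\alpha|^4F_{11}\big]&=2\theta x^2\cL F+O(M).\nonumber
\end{align}
The first line defines $\cK$, a fourth-order operator whose coefficients are polynomials in the $p_k$, independent of $M$. We compare this expansion with
\[
e^{a\cL}F=F+a\cL F+\tfrac12a^2\cL^2F+O(a^3).
\]
The remainder here is controlled by $e^{a\cL}(1+G)^m\le(1+G)^m+Ca$, which follows from Eq.~(\ref{drift}) below. With $a=a_{M,R}$ from Eq.~(\ref{ak}) we have $a^2=\theta^2R^2x^{-4}+O(R^2M^{-5})$, and we arrive at
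\begin{equation}
\big(D_{M,R}-e^{a\cL}\big)F=\kappa_{M,R}\,\cH F+O(R^2M^{-5}),\qquad \cH=\frac2\theta\cK-\theta\cL^2-2\cL .
\label{one}
\end{equation}
The whole effect of the scatterer at orders $M^{-2}$ and $M^{-3}$ is thus a change of length.

For $F=f(G)$, Eqs.~(\ref{dG}) and (\ref{K}) give
\begin{align*}
\cK f={}&\tfrac14\E_0|z|^4\,f''''+\E_0\big[(\operatorname{Re}\bar\alpha z-q)|z|^2\big]f'''\\
&+\Big(\E_0\big[|\alpha z|^2-2q\operatorname{Re}\bar\alpha z+\tfrac12q^2\big]-\theta x\sigma\Big)f''+\big(\theta xb-\E_0|\alpha|^2q\big)f' .
\end{align*}
Let $\zeta_i$ be the diagonal elements of $Z_0$ (scalar blocks for $\beta=4$), and put $\zeta(w)=\sum w_i\zeta_i$ and $[w]=\sum w_i$. Then $\alpha=\zeta(r)$, $z=\zeta(Tr)$ and $q=(\sum T_in_i)^2-|\sum T_i\eta_i|^2$. The variables $n_i$ and $\eta_i\in\mathbb R^{\beta-1}$ are as follows: $n_i=|u_i|^2/2$ for $\beta=1$; $n_i+\eta_i=|u_i|^2$ and $n_i-\eta_i=|v_i|^2$ for $\beta=2$; and $n_i\pm|\eta_i|$ are the eigenvalues of $W_i^\dagger W_i$ for $\beta=4$, with $\eta_i$ its Pauli components and $W_i$ the $i$th block of $W$. In each case $|\zeta_i|^2=n_i^2-|\eta_i|^2$, moments odd in $\eta$ vanish, and
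\[
\E_0n=\E_0|\zeta|^2=\theta,\quad \E_0n^2=\theta^2+\tfrac\theta2,\quad \E_0\eta^a\eta^{a'}=\tfrac\theta2\delta_{aa'},\quad
\E_0n|\zeta|^2=\tfrac12\E_0|\zeta|^4=\theta(\theta+1).
\]
Sorting the sums by coinciding indices yields, for real weights,
\begin{align*}
\E_0\,\zeta(w_1)\zeta(w_2)\bar\zeta(w_3)\bar\zeta(w_4)&=\theta^2\big([w_1w_3][w_2w_4]+[w_1w_4][w_2w_3]\big)+2\theta[w_1w_2w_3w_4],\\
\E_0\,\zeta(w_1)\bar\zeta(w_2)q&=\theta^2b[w_1w_2]+2\theta^2G[w_1w_2T]+\theta(2-\theta)[w_1w_2T^2],\\
\E_0\,q^2&=\theta^2b^2+\theta^3(2G^2p_2+p_2^2)+4\theta^2\bt Gp_3+\theta\bt(2-\theta)p_4 .
\end{align*}
We also have
\[
\cL^2f=\sigma^2f''''+2[\Gamma(\sigma,G)-\sigma b]f'''+[\cL\sigma+b^2-2\Gamma(b,G)]f''-(\cL b)f' .
\]
Inserting these expressions and Eq.~(\ref{Lp}) into Eq.~(\ref{one}) gives Eq.~(\ref{h}). As a check, when only one eigenvalue is nonzero, Eq.~(\ref{h}) reduces to $\cH=\cL^2$ for every $\beta$.

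The errors in Eq.~(\ref{one}) grow with $G$, so we need moments of $G$ that stay bounded however wide the lead is. Averaging Eq.~(\ref{dG}) over the phase of $Z$ removes $\delta z$. As $|\delta|\ge\varepsilon/2$, and by Eq.~(\ref{small}),
\begin{equation}
\E\Delta G\le-caG^2,\qquad \E(\Delta G)^2\le Ca(1+G)^2 .
\label{mean}
\end{equation}
For $V=(1+G)^m$ with integer $m\ge1$, these bounds and $\cL V=\sigma V''-bV'$ imply
\begin{equation}
(D_{M,R}-1)V\le a\,(C-cV^{1+1/m}),\qquad \cL V\le C-cV^{1+1/m}.
\label{drift}
\end{equation}
By Jensen's inequality the same holds with $\langle V\rangle$ on the right. As long as $\langle V\rangle$ exceeds a certain constant, $\langle V\rangle^{-1/m}$ therefore grows at least linearly with the length. Starting below that constant, $\langle V\rangle$ can overshoot it only by $O(a)$. Hence, for every $t_0>0$,
\begin{equation}
\langle(1+G)^m\rangle\le C(m,t_0)\quad\text{for all wires with }t\ge t_0 .
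\label{mom}
\end{equation}

We can now prove (A). Write the wire as an ideal lead $\omega_M$ of very many channels, followed by scatterers $D_1,\dots,D_n$ with lengths $a_j$ and weights $\kappa_j$. By commutativity all the weak disorder can be moved to the end. Commutativity also gives
\begin{equation}
\omega_MD_1\cdots D_ne^{t_w\cL}F-\omega_Me^{(t_w+\sum a_j)\cL}F=\sum_j\big\langle(D_j-e^{a_j\cL})F\big\rangle_j ,
\label{tele}
\end{equation}
where $\langle\cdot\rangle_j=\omega_MD_1\cdots D_{j-1}e^{(t_w+a_{j+1}+\dots+a_n)\cL}$. Each difference acts directly on $F$, so no estimate on the derivatives of an evolved observable is needed. Moreover, $\langle\cdot\rangle_j$ is itself a wire, with length $t-a_j$, weight at most $\kappa$ and at least $N$ channels.

Apply Eqs.~(\ref{one}), (\ref{mom}) and (\ref{tele}) first to two uniform wires of the same length $t$, with $M$ and $M-1$ channels. Their averages differ by $O(M^{-4})$, and so converge as $M\to\infty$. Since $0\le p_k\le G$, Eq.~(\ref{mom}) gives tightness, and the limit is a probability law $\mu_t$. It satisfies $\partial_t\mu_t(F)=\mu_t(\cL F)$. For a general wire with $t\ge t_0$, letting $M\to\infty$ in Eq.~(\ref{tele}) gives
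\begin{equation}
|\langle F\rangle-\mu_t(F)|\le C\kappa\|F\|_6 .
\label{first}
\end{equation}
Next use this bound for the wire $\langle\cdot\rangle_j$ and the observable $\cH F$. When $t$ lies in a compact subset of $(0,\infty)$, it shows that $\langle\cH F\rangle_j=\mu_t(\cH F)+O(\|F\|_{10}/N^2)$. Returning to Eq.~(\ref{tele}),
\begin{equation}
\langle F\rangle=\mu_t(F)+\kappa\,\mu_t(\cH F)+O(\kappa\|F\|_{10}/N).
\label{second}
\end{equation}

It remains to trade $t$ for the mean. The function $g(t)=\mu_t(G)$ obeys $g'=-\mu_t(b)\le-g^2/2$. By Eq.~(\ref{mean}) a narrowing lowers the mean, so $g(t)\ge\omega_Me^{t\cL}G$ for every $M$. Thus $g(t)$ decreases strictly from $\infty$ to $0$. If $\langle G\rangle$ lies in a compact subset of $(0,\infty)$, so does $t$. The upper bound $t\le C/\langle G\rangle$ follows from Eq.~(\ref{mean}). For the lower bound, a wire with $t<t_0$ can be extended to length $t_0$ by weak disorder, which lowers its mean. Equation (\ref{first}) then gives $\langle G\rangle\ge g(t_0)-C/N^2$, which is too large if $t_0$ is small. Finally define $t'$ by $g(t')=\langle G\rangle$. Equation (\ref{second}) with $F=G$ gives
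\[
t'-t=\kappa\,\mu(\cH G)/\mu(\cL G)+O(\kappa/N),
\]
and expanding $\mu_t(F)$ about $t'$ gives Eq.~(\ref{A}).

To pass from smooth observables to the distribution itself, we must show that the diffusion coefficient $\sigma$ of the conductance is rarely small. We claim that, for every integer $n\ge1$ and locally uniformly in $t>0$,
\begin{equation}
\mu_t(\sigma^{-n})\le C_n .
\label{ball}
\end{equation}
It suffices to bound this moment for uniform wires, uniformly in large $N$. Their eigenvalues are distinct at positive lengths, since Brownian motion on the transfer-matrix space avoids the degenerate set, which has codimension at least two. Let $U=(T_1\cdots T_k)^{-m}$ with $m>0$. In Eq.~(\ref{L}), the pairs $i\le k<j$ contribute negatively to $\cL U$, and each pair $i<j\le k$ contributes $\beta mU$. Hence, with $t_w$ the length of the disordered section,
\begin{equation}
\langle(T_1\cdots T_k)^{-m}\rangle\le\exp\big\{[km(m+1)+\theta mk(k-1)]\,t_w\big\}.
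\label{neg}
\end{equation}
If $p_2\le k+1$, then $T_{4k+4}\le1/2$ and $\sigma\ge T_{4k+4}^2/2$. So Eq.~(\ref{neg}) controls $\sigma^{-n}$ on this event, for any fixed $k$.

For larger $p_2$ we use $\Gamma(\sigma,\sigma)\le\sigma$ and
\[
\cL\sigma=\theta\big[p_2^2+2\sigma_1^2-6\sigma(p_2+\sigma_1)\big]+\bt\,(p_2+\sigma-9\sigma_3).
\]
Choose $k$ so large that $\cL\sigma\ge n+2$ whenever $p_2\ge k$ and $\sigma<1/24$. Let $\chi(p_2)$ rise smoothly from $0$ to $1$ between $k+1/3$ and $k+2/3$. The number of eigenvalues above $1/2$ differs from $p_2$ by at most $8\sigma$, so $\chi$ is locally constant where $\sigma<1/24$. For $U=\chi(p_2)(\sigma+\eta)^{-n}$ it follows that
\[
\cL U\le-U^{1+1/n}+C(1+G)^C,
\]
uniformly in $0<\eta\le1$. By Eq.~(\ref{mom}) and the argument that led to it, $\langle U\rangle$ is bounded at positive lengths, uniformly in $N$ and $\eta$. Letting $\eta\to0$ proves Eq.~(\ref{ball}).

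Where $\sigma$ is not small, weak disorder smooths the law of $G$. We show this by freezing the diffusion coefficient, as in Ref.~\cite{FP}, and then correcting to all orders. Let $\psi$ rise smoothly from $0$ to $1$ on $[1,2]$, and let $B=F\psi(\sigma/\eta)$ with $F$ a polynomial and $0<\eta\le1$. For a real frequency $k$ put $y=k^2\tau$ and
\[
w(\tau)=e^{ikG-y\sigma}\sum_{j=0}^Jk^{-j}A_j(y).
\]
Here $A_0=B$, $A_{-1}=0$, and for $j\ge1$ we solve $\partial_yA_j=\mathcal R_1A_{j-1}+\mathcal R_0A_{j-2}$ with $A_j(0)=0$, where
\[
\mathcal R_1=i\big[2\Gamma(G,\cdot)-b-2y\Gamma(G,\sigma)\big],\qquad
\mathcal R_0=\cL-2y\Gamma(\sigma,\cdot)-y\cL\sigma+y^2\Gamma(\sigma,\sigma).
\]
Then
\[
(\partial_\tau-\cL)w=-e^{ikG-y\sigma}\big[k^{1-J}(\mathcal R_1A_J+\mathcal R_0A_{J-1})+k^{-J}\mathcal R_0A_J\big].
\]
By induction $A_j$ has degree at most $2j$ in $y$, contains at most $j$ derivatives of $B$, and vanishes for $\sigma<\eta$. Since $y^se^{-y\eta}\le C_s\eta^{-s}$, the right side is at most $C_J\eta^{-3J-4}|k|^{1-J}(1+G)^{C_J}$ for $|k|\ge1$. For fixed $\tau>0$ and $|k|\ge\eta^{-6}$, $w(\tau)$ is smaller than any power of $1/|k|$, up to a power of $1+G$. Now take a wire with $t_w\ge t_0$, move the weak disorder to the end, and apply Duhamel's formula on the last stretch of length $t_0/2$. With Eq.~(\ref{mom}), and because $J$ is arbitrary,
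\begin{equation}
\big|\langle e^{ikG}F\psi(\sigma/\eta)\rangle\big|\le C_n|k|^{-n}\qquad(|k|\ge\eta^{-6})
\label{decay}
\end{equation}
for every $n$. This bound passes to $\mu_t$. Taking $\eta=|k|^{-1/6}$ and removing the cutoff by Eq.~(\ref{ball}), we see that $\mu_t(e^{ikG}F)$ decays faster than any power of $k$, for every polynomial $F$. Therefore $P_g$ and $\Phi_g$ are smooth and rapidly decreasing. For $F=f(G)$, the bracket in Eq.~(\ref{A}) equals $\int f\,\Phi_g\,dG$.

To obtain Eq.~(\ref{B}), fix a small $\gamma>0$ and set $\eta=N^{-\gamma}$, $k_0=\eta^{-6}$ and $B=\psi(\sigma/\eta)$. Equation (\ref{A}) for the observable $1-B$, together with Eqs.~(\ref{krange}) and (\ref{ball}), gives
\[
\langle1-B\rangle\le C\kappa\eta^{-10}/N .
\]
Consider the law of $G$ weighted by $B$, minus $P_g+\kappa\Phi_g$. For $|k|\le k_0$ its Fourier transform is $O(\kappa k_0^{10}/N)$, by the last bound and Eq.~(\ref{A}) with $F=e^{ikG}$. For $|k|>k_0$ it is $O(|k|^{-n})$ for every $n$, by Eq.~(\ref{decay}) and the smoothness of $P_g$ and $\Phi_g$. This signed measure therefore has a density bounded by $C\kappa k_0^{11}/N$. The region $G>N^\gamma$ contributes less than any power of $1/N$, by Eq.~(\ref{mom}) and the decay of $\Phi_g$. The total variation in Eq.~(\ref{B}) is thus at most $C\kappa N^{-1+67\gamma}$, which proves (B).

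For (C) we use the dominance of one eigenchannel at large $t$. In a uniform wire let $Y=\sum_i\sqrt{T_i}$ and $Y'=Y-\sqrt{T_1}$. In $\cL Y$, each eigenvalue contributes at most $-\sqrt{T_i}/4$, and each pair at most $-\beta\sqrt{T_iT_j}/4$. In $\cL Y'$, the interaction of $T_i$ with $T_1$ contributes at most $-\beta\sqrt{T_i}/2$. Thus
\[
\cL Y\le-\tfrac\beta8(Y^2-Y),\qquad \cL Y\le-\tfrac14Y,\qquad \cL Y'\le-\tfrac34Y' .
\]
The first inequality bounds $\langle Y\rangle$ at $t_w=1$ uniformly in $N$. The others then give $\langle G\rangle\le\langle Y\rangle\le Ce^{-t_w/4}$ and $\langle Y'\rangle\le Ce^{-3t_w/4}$. Equation (\ref{neg}) with $k=1$ and $m=1/10$ shows that $T_1\ge e^{-6t_w/5}$, except with probability $e^{-t_w/100}$. Also $G-T_1\le Y'^2\le e^{-7t_w/5}$, except with probability $Ce^{-t_w/20}$. Let $\Delta=1-p_2/G^2\le2(1-T_1/G)$. Using Eq.~(\ref{mom}) and taking $N\to\infty$, we find for large $t$ and $0<\lambda<1$
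\[
\mu_t(\Delta+G+G^3)\le Ce^{-t/100},\qquad \mu_t(G^\lambda)\ge\tfrac12e^{-6\lambda t/5}.
\]
H\"older's inequality gives $0\le1-p_k/G^k\le(k-1)\Delta$. From Eq.~(\ref{h}), therefore,
\[
\cL G^\lambda=\lambda(\lambda-1)G^\lambda+O(\Delta+G+G^3),\qquad
\cH G^\lambda=\lambda^2(\lambda-1)^2G^\lambda+O(\Delta+G+G^3).
\]
For $0<\lambda\le1/200$ the ratio $\mu_t(\cH G^\lambda)/\mu_t(\cL G^\lambda)$ consequently tends to $\lambda(\lambda-1)$ as $t\to\infty$. If $\Phi_g$ vanished, this ratio would equal $\mu(\cH G)/\mu(\cL G)$ for every $\lambda$. (The test function $G^\lambda$ is allowed: as $h_j=O(G^j)$ near zero, a cutoff at small $G$ can be removed by dominated convergence.) The values $\lambda=1/200$ and $1/400$ give a contradiction for all large $t$, which proves (C). The same argument shows that no other matching of lengths can remove the correction.

To summarize, the conductance statistics of an isotropic wire in the crossover are fixed to leading order by $\langle G\rangle$, and to the next order by one further number $\kappa$, which is additive along the wire. For DMPK wires of equal mean the distributions agree to order $N^{-3}$, and this order is attained. The limiting density is smooth at $G=1$ and vanishes to all orders at $G=0$. The cusp and the exactly flat curve of Ref.~\cite{GMS}, and the jump in slope of Ref.~\cite{MWGG}, are thus rounded in the thick-wire law.

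These results have limits. They are asymptotic in $N$, so they suggest a reason for the collapse seen with very few channels but give no numerical bound at $N=3$. They assume isotropic mixing, whereas the rough walls simulated in Ref.~\cite{GMS} are not isotropic and give a somewhat different crossover curve \cite{Froufe}. Equation (\ref{B}), unlike Eq.~(\ref{A}), requires some weak disorder. Finally, we have proved $\Phi_g\not\equiv0$ only for $g<g_*$. At any larger $g$ where $\Phi_g$ vanished, the collapse would be faster still.

\end{document}
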